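\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{question}[theorem]{Question}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\SC}{\mathrm{SC}}
\newcommand{\Pres}{\mathit{Pr}}
\newcommand{\dS}{d\text{-}\Sigma}

\begin{document}
\title[Transferring Scott Complexity to Presburger Groups]{Transferring Scott Complexity from Linear Orders to Presburger Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Block's theorem on the Scott sentence complexities of models of Presburger arithmetic. Two direct translations of formulas show that passing from an infinite linear order $\LL$ to the Presburger group $P_\LL$ turns complexity $\Gamma_\alpha$ into exactly $\Gamma_{1+\alpha}$, as Block conjectured. The complexity $\Sigma_3$ is excluded by passing to a subgroup of finite dimension. A variation of the argument realizes $\Sigma_4$, the one case that Block left open.
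\end{abstract}

\maketitle

\section{Introduction}

By a 1965 theorem of Scott \cite{Scott}, each countable structure $\A$ is, up to isomorphism, the only countable model of some sentence of $L_{\omega_1,\omega}$. Any sentence with this property is a \emph{Scott sentence} for $\A$. Among the classes $\Sigma_\alpha$, $\Pi_\alpha$ and $\dS_\alpha$ there is a least one containing a Scott sentence for $\A$ (see \cite{AGHT}). It is called the \emph{Scott sentence complexity} of $\A$ and is written $\SC(\A)$.

The complexities that occur among linear orders were determined by Gonzalez and Rossegger \cite{GR} and by Gonzalez, Harrison-Trainor and Ho \cite{GHH}. Montalb\'an and Rossegger \cite{MR} used linear orders to find the Scott ranks of models of Peano arithmetic. Gonzalez, \L{}e\l{}yk, Rossegger and Szlufik \cite{GLRS} then used colored linear orders to find the Scott sentence complexities of these models.

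In \cite{Block}, Block took up the same problem for \emph{Presburger groups}, the models of the first order theory of $(\Z,+,<,0,1)$. The main theorem of that paper, restated below as Theorem \ref{main}, says that these groups never have complexity $\Sigma_3$ and that they realize
\begin{itemize}
\item every $\Pi_\alpha$ with $\alpha\geq 2$;
\item every $\dS_\alpha$ with $\alpha\geq 2$ a successor;
\item every $\Sigma_\alpha$ with $\alpha\geq 5$ a successor.
\end{itemize}

Block attaches a Presburger group $P_\LL$ to each linear order $\LL$ and treats the list in eight separate cases. The tools include the characterizations of Scott rank by $\boldsymbol{\Delta}^0_\alpha$-categoricity, a comparison of the back-and-forth relations of $\LL$ and $P_\LL$, back-and-forth computations for particular orders, and a pull-back theorem for jumps. The exclusion of $\Sigma_3$ rests on a relativization of the theorem of Goncharov, Lempp and Solomon \cite{GLS} on computably categorical ordered abelian groups.

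We keep the groups $P_\LL$ but need none of these tools. The point is that the first order type of a tuple of generators of $P_\LL$ depends only on how their indices are ordered. The innermost quantifier block of an infinitary sentence about $P_\LL$ can therefore be evaluated outright, and what remains is a sentence about $\LL$ that is one level simpler. This leads to a single transfer theorem (Theorem \ref{transfer}), conjectured in \cite{Block}, which covers finite, successor and limit levels at once. For $\Sigma_3$, we observe in Section \ref{finite section} that a $\Sigma_3$ sentence true in a Presburger group is already true in a subgroup of finite dimension.

The proof quotes two results, both of which are also inputs to Block's proof: quantifier elimination for Presburger arithmetic, and the list of complexities of linear orders. Of the latter we use only the statement. No result of \cite{Block} is assumed.

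Section \ref{sigma4 section} is not needed for Block's theorem. There we adapt the argument to obtain a Presburger group of complexity $\Sigma_4$, answering \cite[Question 6.1]{Block}. We close with a question in Section \ref{questions}.

\subsection{Scott Analysis}

All structures are countable and nonempty, and all ordinals are countable. The $\Sigma_0$ and $\Pi_0$ formulas are the finitary quantifier free ones, including ``true'' and ``false''. For $\alpha\geq1$, a $\Sigma_\alpha$ formula is a countable disjunction of formulas $\exists\vec y\,\theta$, where each $\theta$ is $\Pi_\beta$ for some $\beta<\alpha$. The $\Pi_\alpha$ formulas are the negations of these. A $\dS_\alpha$ formula has the form $\phi\wedge\psi$ with $\phi$ in $\Sigma_\alpha$ and $\psi$ in $\Pi_\alpha$.

We work up to logical equivalence. All these classes are then closed under finite conjunctions, and they are ordered by inclusion as follows:
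\[
\Sigma_\alpha,\Pi_\alpha\;<\;\dS_\alpha\;<\;\Sigma_\beta,\Pi_\beta\qquad(1\leq\alpha<\beta).
\]
The letter $\Gamma$ stands for any one of $\Sigma$, $\Pi$ and $\dS$.

\begin{theorem}[From \cite{GR} and \cite{GHH}]\label{orders}
Each of the following is the Scott sentence complexity of a linear order: $\Pi_\alpha$ for $\alpha\geq2$, $\dS_\alpha$ for successor $\alpha\geq2$, and $\Sigma_\alpha$ for successor $\alpha\geq4$. \qed
\end{theorem}

The case $\Sigma_{\lambda+1}$ with $\lambda$ a limit is \cite[Theorem 1.3]{GHH}, and the others are in \cite{GR}. These orders are all infinite, since a finite order has a $\dS_1$ Scott sentence.

\section{Presburger Arithmetic}

We use subtraction and absolute values freely in formulas. They can be removed without adding quantifiers, by splitting into cases and moving terms to the other side.

\begin{theorem}[Presburger; see e.g.\ {\cite[Section 3.1]{Marker}}]\label{QE}
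The Presburger groups are the ordered abelian groups with least positive element $1$ in which, for each $n\geq1$, every element has the form $ny+r$ with $r\in\{0,\dots,n-1\}$. Over these groups, every first order formula is equivalent to a finite Boolean combination of conditions $t>0$ and $n\mid t$, where $t$ is an integer linear combination of $1$ and the free variables. \qed
\end{theorem}

These axioms are $\forall\exists$, so their conjunction $\Pres$ is $\Pi_2$. Both $n\mid t$ and its negation can be written existentially, since the negation says that $n\mid t-r$ for some $0<r<n$. Hence over $\Pres$ every first order formula is equivalent to an existential formula, and also to a universal one. In particular, every inclusion of Presburger groups is elementary. We identify $\Z$ with the subgroup generated by $1$, which is convex.

\subsection{The Groups $P_\LL$}

Let $x\ll y$ be the $\Pi_1$ formula $\bigwedge_{n\geq1}n|x|<|y|$. Archimedean equivalence, written $x\sim y$, is the $\Sigma_1$ condition that neither $x\ll y$ nor $y\ll x$.

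\begin{definition}[From \cite{Block}]\label{PL}
For a linear order $\LL$, let
\[
P_\LL=\Z\oplus\bigoplus_{l\in\LL}\Q e_l .
\]
Each $x\in P_\LL\setminus\Z$ is uniquely of the form $z+q_1e_{l_1}+\dots+q_ke_{l_k}$ with $z\in\Z$, $l_1<\dots<l_k$ and all $q_i\neq0$. We call $v(x)=l_k$ its leading index and $q_k$ its leading coefficient, and we put $x>0$ when $q_k>0$. The integers keep their usual order.
\end{definition}

The element $x$ above is congruent to $z$ modulo every $n$, so $P_\LL$ is a Presburger group. The next observation is immediate from the definition of the order.

\begin{observation}\label{recover}
The formula $1\ll x$ defines $P_\LL\setminus\Z$. The map $v$ sends this set onto $\LL$, and on this set
\[
x\ll y\iff v(x)<v(y),\qquad x\sim y\iff v(x)=v(y).
\]
In particular, $P_\K\cong P_\LL$ if and only if $\K\cong\LL$.
\end{observation}

We now axiomatize these groups. The elimination argument is a special case of Brown's theorem on valued vector spaces of countable dimension \cite{Brown}, and we give it in full.

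\begin{lemma}\label{axioms}
There is a $\Pi_3$ sentence $\Theta$ whose models are, up to isomorphism, exactly the groups $P_\LL$.
\end{lemma}

\begin{proof}
Let $\Theta$ be the conjunction of
\begin{gather}
\Pres\wedge\exists x\,(1\ll x),\tag{A1}\\
\forall x\bigvee_{z\in\Z}\ \bigwedge_{n\geq1}\ n\mid x-z,\tag{A2}\\
\forall x,y\,\Big[(1\ll x\wedge x\sim y)\rightarrow\bigvee_{n\geq1,\ m\in\Z}ny-mx\ll x\Big].\tag{A3}
\end{gather}
With divisibility written universally, $\Theta$ is $\Pi_3$. It holds in $P_\LL$: in (A3), let $m/n$ be the leading coefficient of $y$ divided by that of $x$.

Suppose $P\models\Theta$, and let $V$ be the subgroup of elements divisible by every $n\geq1$. As $P$ is torsion free, $V$ is a $\Q$-vector space. We have $V\cap\Z=0$, so $P=\Z\oplus V$ by (A2), and $1\ll y$ for all nonzero $y\in V$. By a \emph{chain} we mean a set of positive elements of $V$ that is linearly ordered by $\ll$.

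Any finite chain $E$ extends to a finite chain whose span contains a given $y\in V$. Indeed, as long as $y\sim e$ for some $e\in E$, use (A3) to replace $y$ by an element $y-qe\ll e$ with $q\in\Q$. The Archimedean class drops at each step, so no $e$ is used twice and the process stops. If the final $y$ is nonzero, add $|y|$ to $E$.

Applying this to each element of $V$ in turn gives a chain $\LL$ that spans $V$. It is nonempty by (A1). Consider the surjective homomorphism $P_\LL\to P$ given by $1\mapsto1$ and $qe_l\mapsto ql$. If $l_1\ll\dots\ll l_k$ and $q_k\neq0$, then $z+q_1l_1+\dots+q_kl_k$ has the sign of $q_k$. So the map sends positive elements to positive elements, and it is an isomorphism.
\end{proof}

Block uses a sentence of this kind, including (A2), in \cite[Section 3.2]{Block}. The axiom there that corresponds to (A3) asks for Archimedean equivalent elements of $V$ to be exactly proportional. The pair $e_l$, $e_l+e_k$ with $k<l$ shows that an error of lower order must be allowed.

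\section{Scott Complexities of Presburger Groups}

Our goal is the following result.

\begin{theorem}[{\cite[Theorem 3.1]{Block}}]\label{main}
Each of the following is the Scott sentence complexity of some Presburger group:
\begin{itemize}
\item $\Pi_\alpha$, where $\alpha\geq2$;
\item $\dS_\alpha$, where $\alpha\geq2$ is a successor;
\item $\Sigma_\alpha$, where $\alpha\geq5$ is a successor.
\end{itemize}
The complexity $\Sigma_3$ does not occur among Presburger groups.
\end{theorem}

\begin{proof}
We use Theorems \ref{transfer} and \ref{finite}, proved below. Apart from $\Pi_2$ and $\dS_2$, each listed class is $\Gamma_{1+\alpha}$ for some $\Gamma_\alpha$ in Theorem \ref{orders}. It is therefore realized by a group $P_\LL$, by Theorem \ref{transfer}. Theorem \ref{finite} shows that $\Z$ realizes $\Pi_2$, that $P_\LL$ realizes $\dS_2$ when $\LL$ is finite, and that every Presburger group with a $\Sigma_3$ Scott sentence has one of these two complexities.
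\end{proof}

\subsection{Translating Formulas}

From orders to groups, the translation is a substitution.

\begin{lemma}\label{up}
Let $\alpha\geq1$. For each $\Gamma_\alpha$ sentence $\phi$ about linear orders there is a $\Gamma_{1+\alpha}$ sentence $\phi^\uparrow$ such that, for all linear orders $\LL$,
\[
\LL\models\phi\iff P_\LL\models\phi^\uparrow .
\]
\end{lemma}

\begin{proof}
Replace $<$ by $\ll$ and $=$ by $\sim$, and restrict each quantified variable $x$ by $1\ll x$. The equivalence holds by Observation \ref{recover}. The restrictions and the translations of quantifier free formulas are finite Boolean combinations of $\Pi_1$ formulas, so they are both $\Sigma_2$ and $\Pi_2$. Thus $\Sigma_1$ and $\Pi_1$ formulas become $\Sigma_2$ and $\Pi_2$ formulas respectively. By induction, $\Gamma_\alpha$ formulas become $\Gamma_{1+\alpha}$ formulas.
\end{proof}

The key step is that the reverse translation recovers the level just lost. We view $P_\LL$ as a model generated by indiscernibles, in the sense of Ehrenfeucht and Mostowski \cite{EM}. The statement resembles the pull-back theorem of \cite{KMV}, but needs no forcing. The templates in the proof correspond to the maps $t_p$ that Block uses to play back-and-forth games.

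\begin{lemma}\label{down}
Let $\alpha\geq1$. For each $\Gamma_{1+\alpha}$ sentence $\psi$ about Presburger groups there is a $\Gamma_\alpha$ sentence $\psi^\downarrow$ such that, for all linear orders $\LL$,
\[
P_\LL\models\psi\iff\LL\models\psi^\downarrow .
\]
\end{lemma}

\begin{proof}
A \emph{template} is an expression $t(\vec u)=z+q_1e_{u_1}+\dots+q_ke_{u_k}$, where $z\in\Z$, the $q_i$ are rationals (possibly zero) and the $u_i$ are variables. There are countably many templates, and the elements of $P_\LL$ are exactly their values $t(\vec l)$ at tuples $\vec l$ from $\LL$.

We prove the following by induction on $\alpha\geq0$. For each $\Sigma_{1+\alpha}$ formula $\psi(\vec x)$ and each tuple of templates $\vec t(\vec u)$ of the same length as $\vec x$, there is a $\Sigma_\alpha$ formula $\psi_{\vec t}(\vec u)$ such that, for all $\LL$ and $\vec l$,
\[
P_\LL\models\psi\big(\vec t(\vec l)\big)\iff\LL\models\psi_{\vec t}(\vec l).
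\]
Negations and conjunctions then give the same statement for $\Pi$ and $\dS$. The lemma is the case where $\vec x$ and $\vec u$ are empty.

Let $\alpha=0$. A given integer combination of $1$ and $\vec t(\vec l)$ has the form $z+\sum_iq_ie_{l_i}$, where $z$ and the $q_i$ do not depend on $\LL$ or $\vec l$. It is divisible by $n$ exactly when $z$ is. Its sign is determined by the \emph{pattern} of $\vec l$, that is, by which of the relations $l_i<l_j$ and $l_i=l_j$ hold. By Theorem \ref{QE}, the pattern of $\vec l$ thus decides every first order formula about $\vec t(\vec l)$, independently of $\LL$. So it decides $\psi$, which is a disjunction of such formulas. There are only finitely many patterns. The disjunction of those that make $\psi$ true is the required quantifier free formula $\psi_{\vec t}$.

Now let $\alpha\geq1$. Write $\psi=\bigvee_i\exists\vec y_i\,\theta_i(\vec x,\vec y_i)$, where $\theta_i$ is $\Pi_{1+\beta_i}$ for some $\beta_i<\alpha$ (a quantifier free $\theta_i$ counts as $\Pi_1$). Put
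\[
\psi_{\vec t}(\vec u)=\bigvee_i\ \bigvee_{\vec s(\vec w)}\exists\vec w\ (\theta_i)_{\vec t,\vec s}(\vec u,\vec w),
\]
where $\vec s(\vec w)$ ranges over the tuples of templates, in new variables, of the same length as $\vec y_i$. Each $(\theta_i)_{\vec t,\vec s}$ is $\Pi_{\beta_i}$, so this formula is $\Sigma_\alpha$. It has the required meaning because the values of the tuples $\vec s$ are exactly the tuples from $P_\LL$ of that length.
\end{proof}

\subsection{Transferring the Complexities}

\begin{theorem}\label{transfer}
If $\LL$ is an infinite linear order and $\SC(\LL)=\Gamma_\alpha$, then $\SC(P_\LL)=\Gamma_{1+\alpha}$.
\end{theorem}

\begin{proof}
Recall that $P_\K\cong P_\LL$ if and only if $\K\cong\LL$. Lemmas \ref{axioms}, \ref{up} and \ref{down} therefore give the following, for each of the three symbols $\Gamma$.
\begin{enumerate}
\item[(a)] If $\Gamma_\beta\geq\Pi_2$ and $\phi$ is a $\Gamma_\beta$ Scott sentence for $\LL$, then $\Theta\wedge\phi^\uparrow$ is a $\Gamma_{1+\beta}$ Scott sentence for $P_\LL$.
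\item[(b)] If $\beta\geq2$ and $\psi$ is a $\Gamma_{1+\beta}$ Scott sentence for $P_\LL$, then the conjunction of $\psi^\downarrow$ with the $\Pi_1$ axioms of linear orders is a $\Gamma_\beta$ Scott sentence for $\LL$.
\end{enumerate}
A $\Sigma_2$ sentence true in $\LL$ is true in any finite suborder containing its witnesses. So $\LL$ has no $\Sigma_2$ Scott sentence, and by (b) the group $P_\LL$ has no $\Sigma_3$ Scott sentence. Hence only classes $\geq\Pi_2$ can contain a Scott sentence for $\LL$, and only classes $\geq\Pi_3$ can contain one for $P_\LL$.

The map $\Gamma_\beta\mapsto\Gamma_{1+\beta}$ is an order isomorphism between these two families. By (a) and (b), it matches the classes containing a Scott sentence for $\LL$ with those containing one for $P_\LL$. It therefore matches the least such classes.
\end{proof}

\section{Presburger Groups of Finite Dimension}\label{finite section}

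It remains to treat the lowest complexities, now for arbitrary Presburger groups. The \emph{dimension} of such a group is the size of a maximal $\Z$-linearly independent subset. Groups of finite dimension play the part here that finitely generated models play for Peano arithmetic in \cite{GLRS}.

\begin{definition}
For a tuple $\vec a$ in a Presburger group $P$, let $H(\vec a)$ be the set of $x\in P$ such that $mx$ is an integer combination of $1$ and $\vec a$ for some $m\geq1$.
\end{definition}

This is a subgroup of finite dimension that contains $1$. If it contains $ny+r$ with $n\geq1$ and $r\in\Z$, then it contains $y$. So it is a Presburger group by Theorem \ref{QE}.

\begin{lemma}\label{persist}
Let $R\subseteq P$ be Presburger groups. A $\Pi_2$ formula with parameters in $R$ that holds in $P$ also holds in $R$.
\end{lemma}

\begin{proof}
The formula has the form $\bigwedge_i\forall\vec y_i\bigvee_j\chi_{ij}$ with each $\chi_{ij}$ first order, and the inclusion $R\subseteq P$ is elementary.
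\end{proof}

\begin{theorem}\label{finite}
Let $P$ be a Presburger group.
\begin{enumerate}
\item If $P$ has a $\Sigma_3$ Scott sentence, then $P$ has finite dimension.
\item If $P$ has finite dimension, then $\SC(P)=\Pi_2$ when $P=\Z$, and $\SC(P)=\dS_2$ otherwise.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Take a disjunct $\exists\vec x\,\theta(\vec x)$ of the Scott sentence, with $\theta$ in $\Pi_2$, and a tuple $\vec a$ such that $P\models\theta(\vec a)$. By Lemma \ref{persist}, $H(\vec a)\models\theta(\vec a)$. So $H(\vec a)$ satisfies the Scott sentence, and $P\cong H(\vec a)$.

(2) We imitate the usual Scott sentence for a vector space of finite dimension. Let $1,a_1,\dots,a_n$ be a maximal independent set, so that $P=H(\vec a)$. Let $\delta$ be the $\Pi_2$ sentence
\[
\Pres\wedge\forall x_0,\dots,x_{n+1}\bigvee_{\vec k\in\Z^{n+2}\setminus\{0\}}k_0x_0+\dots+k_{n+1}x_{n+1}=0 .
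\]
Let $\sigma$ say that some tuple realizes the first order type of $\vec a$. Writing each formula of the type universally makes $\sigma$ a $\Sigma_2$ sentence. Clearly $P\models\delta\wedge\sigma$.

Suppose $R\models\delta\wedge\sigma$, with $\vec b$ witnessing $\sigma$. Then $1,\vec b$ is independent, so $R=H(\vec b)$ by $\delta$. Corresponding integer combinations of $1,\vec a$ and of $1,\vec b$ have the same sign and are divisible by the same integers $m\geq1$. Hence
\[
\frac{k_0+k_1a_1+\dots+k_na_n}{m}\longmapsto\frac{k_0+k_1b_1+\dots+k_nb_n}{m}
\]
is an isomorphism from $P$ onto $R$. So $\delta\wedge\sigma$ is a $\dS_2$ Scott sentence for $P$. If $P=\Z$, then $n=0$ and $\delta$ alone suffices.

The lower bounds follow from Lemma \ref{persist}. A $\Sigma_2$ sentence true in $P$ is true in the lexicographic product $\Q\times P$, a Presburger group of larger dimension that extends $P$. So $P$ has no $\Sigma_2$ Scott sentence. A $\Pi_2$ sentence true in $P$ is true in $\Z$, so $P$ has no $\Pi_2$ Scott sentence unless $P=\Z$.
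\end{proof}

The proof of Theorem \ref{main} is now complete.

\section{A Presburger Group of Complexity $\Sigma_4$}\label{sigma4 section}

No linear order has complexity $\Sigma_3$ \cite{GR}, so the groups $P_\LL$ miss $\Sigma_4$. As in \cite{GLRS}, the remedy is to add colors. A \emph{colored order} will be a linear order partitioned by two unary predicates, and we write $c(l)\in\{2,3\}$ for the color of $l$. Let
\[
P^c_\LL=\Z\oplus\bigoplus_{l\in\LL}\Q\big(\sqrt{c(l)}\big)\,e_l ,
\]
ordered by the sign of the real leading coefficient as in Definition \ref{PL}. This is again a Presburger group.

\begin{proposition}\label{colored}
If $\LL$ is an infinite colored order and $\SC(\LL)=\Gamma_\alpha$, then $\SC(P^c_\LL)=\Gamma_{1+\alpha}$.
\end{proposition}

\begin{proof}
We check the three lemmas used in Theorem \ref{transfer}. For $p=2,3$, let $S_p(x,x')$ be the $\Pi_1$ formula
\[
\bigwedge_{m/n<\sqrt p}m|x|<n|x'|\quad\wedge\quad\bigwedge_{m/n>\sqrt p}n|x'|<m|x| ,
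\]
where $m,n$ range over positive integers. For $x\in P^c_\LL\setminus\Z$, it says that $x'$ has the same leading index as $x$ and that its leading coefficient is $\pm\sqrt p$ times that of $x$. Since $\sqrt2\notin\Q(\sqrt3)$ and $\sqrt3\notin\Q(\sqrt2)$, the formula $\exists x'\,S_p(x,x')$ holds exactly when $v(x)$ has color $p$.

Thus $P^c_\LL$ determines the colored order $\LL$. Each color has a $\Sigma_2$ definition, and it has a $\Pi_2$ definition as the complement of the other color. So every quantifier free formula has both a $\Sigma_2$ and a $\Pi_2$ translation, which is what the proof of Lemma \ref{up} requires.

In Lemma \ref{down}, use the templates $z+\sum_i\big(q_i+r_i\sqrt{c(u_i)}\big)e_{u_i}$ with $q_i,r_i\in\Q$, and let the pattern of a tuple include its colors. There are still countably many templates and finitely many patterns of each length, and patterns still determine signs. The proof is otherwise unchanged.

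In Lemma \ref{axioms}, replace (A3) by the following $\Pi_3$ sentences, for $p=2,3$:
\begin{gather*}
\forall x\,\big[1\ll x\rightarrow\exists x'\,(S_2(x,x')\vee S_3(x,x'))\big],\\
\forall x,x',y\,\Big[(1\ll x\wedge S_p(x,x')\wedge x\sim y)\rightarrow\bigvee_{n\geq1,\ m,m'\in\Z}ny-mx-m'x'\ll x\Big].
\end{gather*}
These hold in $P^c_\LL$, because $a$ and $a\sqrt p$ span $\Q(\sqrt p)$ over $\Q$ for each nonzero $a$ in that field.

For the converse, whenever an element $e$ enters the chain, choose a color $c(e)$ and a partner $e'$ with $S_{c(e)}(e,e')$. As $1\ll e$, this relation survives negating $e'$ or adding an integer to it, so we may take $e'$ positive and in $V$. The elimination step now replaces $y$ by some $y-qe-re'\ll e$. We obtain a colored chain $\LL$ that spans $V$ together with its partners. For rationals $(q,r)\neq(0,0)$ and $l\in\LL$, the inequalities in $S_{c(l)}(l,l')$ show that $ql+rl'$ is Archimedean equivalent to $l$ and has the sign of $q+r\sqrt{c(l)}$. So $1\mapsto1$ and $\big(q+r\sqrt{c(l)}\big)e_l\mapsto ql+rl'$ define an isomorphism as before.

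Colored orders are relational structures with $\Pi_1$ axioms, so the proof of Theorem \ref{transfer} now applies word for word.
\end{proof}

The next example is due to Gonzalez, \L{}e\l{}yk, Rossegger and Szlufik. We include a proof for completeness.

\begin{lemma}[{\cite[Theorem 13]{GLRS}}]\label{example}
Let $\K$ be $(\Q,<)$, colored so that every $q\leq0$ has color $2$ and both colors are dense among the positive rationals. Then $\SC(\K)=\Sigma_3$.
\end{lemma}

\begin{proof}
Consider the statement that a colored order is dense without endpoints and has a point $x$ such that all $y\leq x$ have color $2$ and both colors are dense above $x$. It is $\Sigma_3$, and by Cantor's back-and-forth argument it is a Scott sentence for $\K$.

Let $\K'=\K\setminus\{0\}$. The points of color $3$ have an infimum in $\K$ but not in $\K'$, so $\K'\not\cong\K$. To rule out a $\Pi_3$ Scott sentence, it suffices to show that every $\Sigma_3$ sentence true in $\K'$ is true in $\K$.

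Suppose $\K'\models\theta(\vec a)$ with $\theta$ in $\Pi_2$. Choose a rational $r<0$ above all negative entries of $\vec a$, and let $\K''=\K'\setminus(r,0)$. Then $\K''$ contains $\vec a$ and is isomorphic to $\K$. Any existential formula with parameters in $\K''$ that holds in $\K'$ also holds in $\K''$: witnesses in $(r,0)$ can be moved to positive points of color $2$ below all the positive parameters and witnesses. As in Lemma \ref{persist}, it follows that $\K''\models\theta(\vec a)$. Hence $\K\models\exists\vec x\,\theta(\vec x)$.
\end{proof}

\begin{corollary}\label{sigma4}
With $\K$ as in Lemma \ref{example}, the Presburger group $P^c_\K$ has Scott sentence complexity $\Sigma_4$. \qed
\end{corollary}

By Theorem \ref{finite}, no Presburger group has a $\Sigma_2$ Scott sentence. By \cite{AGHT}, no structure has complexity $\Sigma_\lambda$ or $\dS_\lambda$ for a limit $\lambda$. So the complexities of Presburger groups are exactly those listed in Theorem \ref{main} together with $\Sigma_4$.

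\section{Further Questions}\label{questions}

Theorem \ref{finite} identifies the Presburger groups that have a $\Sigma_3$ Scott sentence as those of finite dimension.

\begin{question}
Is there a comparable algebraic description of the Presburger groups that have a $\Pi_3$ Scott sentence?
\end{question}

Among the groups $P_\LL$ and $P^c_\LL$ with $\LL$ infinite, these are the ones for which $\LL$ has a $\Pi_2$ Scott sentence. Our translations do not cover groups in which (A2) fails.

\begin{thebibliography}{99}

\bibitem{AGHT} R. Alvir, N. Greenberg, M. Harrison-Trainor and D. Turetsky, \emph{Scott complexity of countable structures}, J. Symb. Log. 86 (2021), 1706--1720.

\bibitem{Block} J. Block, \emph{Measuring the complexity of countable Presburger models}, arXiv:2601.21118, 2026.

\bibitem{Brown} R. Brown, \emph{Valued vector spaces of countable dimension}, Publ. Math. Debrecen 18 (1971), 149--151.

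\bibitem{EM} A. Ehrenfeucht and A. Mostowski, \emph{Models of axiomatic theories admitting automorphisms}, Fund. Math. 43 (1956), 50--68.

\bibitem{GLS} S. S. Goncharov, S. Lempp and R. Solomon, \emph{The computable dimension of ordered abelian groups}, Adv. Math. 175 (2003), 102--143.

\bibitem{GHH} D. Gonzalez, M. Harrison-Trainor and M.-C. Ho, \emph{Scott analysis, linear orders and almost periodic functions}, Bull. Lond. Math. Soc. (2025); arXiv:2406.01836.

\bibitem{GLRS} D. Gonzalez, M. \L{}e\l{}yk, D. Rossegger and P. Szlufik, \emph{Classifying the complexity of models of arithmetic}, arXiv:2507.12025, 2025.

\bibitem{GR} D. Gonzalez and D. Rossegger, \emph{Scott sentence complexities of linear orderings}, J. Symb. Log., published online 2024; arXiv:2305.07126.

\bibitem{KMV} J. F. Knight, S. Miller and M. Vanden Boom, \emph{Turing computable embeddings}, J. Symb. Log. 72 (2007), 901--918.

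\bibitem{Marker} D. Marker, \emph{Model Theory: An Introduction}, Graduate Texts in Mathematics 217, Springer, 2002.

\bibitem{MR} A. Montalb\'an and D. Rossegger, \emph{The structural complexity of models of arithmetic}, arXiv:2208.01697, 2022.

\bibitem{Scott} D. Scott, \emph{Logic with denumerably long formulas and finite strings of quantifiers}, in The Theory of Models, North-Holland, 1965, 329--341.

\end{thebibliography}

\end{document}
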